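# Exact mixing order of random transpositions under interval restrictions, with application to doubly truncated data

Claude

*Autonomous unpublished manuscript*

**Abstract**

The random transposition chain is studied on permutations in which each item is confined to an interval. If the intervals have length of order $w$ and some admissible permutation keeps a margin $w$ from their ends, relative entropy is shown to decay at rate $w/n^2$, and the mixing time to be of exact order $(n^2/w)\log n$, uniformly in $1\le w\le n$. No monotonicity is assumed. This determines the mixing order for band permutations of every width, and gives the order $n\log n$ for a general class of doubly truncated samples.

## 1. Introduction

Let $J_1,\dots,J_n$ be intervals of $[n]:=\{1,\dots,n\}$, $n\ge2$, and let $\pi$ be the uniform law on
$$\Omega:=\{\sigma\in S_n:\ \sigma(x)\in J_x\text{ for all }x\}.$$
We call $x$ an *item* and $\sigma(x)$ the *site* that it occupies. This law arises when a quantity is recorded only if it falls inside an observation window, as for the quasar luminosities analyzed by Efron and Petrosian (1999). It is then the null distribution of permutation tests of independence.

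Under one-sided truncation, $|\Omega|$ is a product of risk-set sizes, like those in the product-limit estimator of Lynden-Bell (1971), and $\pi$ can be sampled by filling one site at a time. This fails under two-sided truncation, for which Diaconis, Graham and Holmes (2001) proposed the following chain: choose two sites independently and uniformly, and swap their occupants if the result lies in $\Omega$. We make one such proposal at each point of a unit-rate Poisson process. We write $Q_t$ for the transition kernel, $t_{\rm rel}$ for the inverse spectral gap, and
$$t_{\rm mix}:=\inf\{t:\ \max_\sigma\|Q_t(\sigma,\cdot)-\pi\|_{TV}\le 1/4\}.$$

Without restrictions, $t_{\rm mix}$ is of order $n\log n$ (Diaconis and Shahshahani, 1981). For one-sided restrictions, Hanlon (1996) computed the spectrum, and Blumberg (2012b) obtained sharp mixing times in a subclass. Diaconis, Graham and Holmes conjectured rapid mixing for all interval restrictions, but Matthews (2008) and Blumberg (2012a) found examples with exponential mixing time. On the positive side, Blumberg (2012a) proved the bound $r^{O(r)}n^4$ for intervals of length at most $r$, and found the correct order for the restriction $|\sigma(x)-x|\le1$. Dyer, Jerrum and Müller (2017) proved the bound $O(n^7\log n)$ for *monotone* restrictions, in which both ends of $J_x$ are nondecreasing in $x$.

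These results leave the mixing order undetermined even for the band permutations $|\sigma(x)-x|\le w$. Diaconis and Kolesnik (2021), who study such families, describe the derivation of bounds adapted to specific graphs as largely open. Our aim is to determine the order for all bands, and for a much wider class of restrictions that need not be monotone.

The proof reveals the permutation from left to right, following the martingale method of Lu and Yau (1993). Conditional laws are compared along alternating cycles, as in Jerrum and Sinclair (1989). The cycles are unwound by mountain climbing, an idea of Bhatnagar et al. (2008) and Dyer, Jerrum and Müller (2017). Two further ingredients give the sharp order. The first is a coupling under which the cycle length has a stretched exponential tail, uniformly in $w$. The second deals with nearly frozen configurations: after a short time, their contribution is a small fraction of the initial entropy.

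Section 2 states the main results and Section 3 applies them to truncated samples. The proofs are in Section 4, and four auxiliary lemmas are in the Appendix.

## 2. Main results

We assume that, for some integers $K\ge1$ and $1\le w\le n$,
$$[x-w,x+w]\cap[n]\ \subset\ J_x\ \subset\ [x-Kw,x+Kw],\qquad x\in[n]. \tag{2.1}$$
Relabelling the items does not affect the chain, so any admissible permutation may play the role that the identity plays in (2.1). Throughout, $c$ and $C$ are positive constants that depend only on $K$ and may change from line to line. Relative entropy is denoted by $D(\cdot\|\cdot)$.

**Theorem 2.1.** *Under (2.1), for every law $\mu$ on $\Omega$ and every $t\ge0$,*
$$D(\mu Q_t\|\pi)\le 2\exp(-cwt/n^2)\,D(\mu\|\pi).$$

**Theorem 2.2.** *Under (2.1),*
$$c\,\frac{n^2}{w}\le t_{\rm rel}\le C\,\frac{n^2}{w}\qquad\text{and}\qquad c\,\frac{n^2\log n}{w}\le t_{\rm mix}\le C\,\frac{n^2\log n}{w}.$$

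**Remark 2.1.** For $K=1$, the set $\Omega$ consists of the band permutations and the constants are absolute. The case $w=n$ recovers the order found by Diaconis and Shahshahani, and $w=1$ is Blumberg's example. By Theorem 20.3 of Levin and Peres (2017), the same orders hold for the lazy chain in discrete time.

## 3. Doubly truncated data

Let $\mathbf X$ be uniform on $[0,1]$, which entails no loss for a continuous variable, and let $[\mathbf U,\mathbf V]$ be an independent random window. We observe $n$ independent copies $(X_i,U_i,V_i)$ of this triple, conditioned on $\mathbf U\le\mathbf X\le\mathbf V$. Let $J_i$ be the set of ranks of those $X_k$ that lie in $[U_i,V_i]$. Given the windows and the order statistics, the rank vector has law $\pi$.

**Corollary 3.1.** *Assume that $\mathbf P(\mathbf U<t<\mathbf V)>0$ for every $t\in[0,1]$. Assume also that, for some $\lambda_0>0$, the length of $[\mathbf U,\mathbf V]\cap[0,1]$ is almost surely either $0$ or at least $\lambda_0$. Then, with probability tending to one,*
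$$c'\,n\log n\le t_{\rm mix}\le C'\,n\log n,$$
*where $c',C'>0$ depend only on the law of the window.*

**Remark 3.1.** One window may lie strictly inside another, so the bound for monotone restrictions does not apply here. Each proposal takes a bounded number of operations. For comparison, the general algorithm of Chen et al. (2026) for the associated counting problem takes time $\widetilde O(n^3)$.

## 4. Proofs

We now measure time in units of $n^2/(2w)$ and denote the semigroup by $P_t$. Each pair $\{p,p'\}$ of sites with $|p-p'|\le2Kw$ carries a Poisson clock of rate $1/w$, and no other pair can be swapped. Each site is thus involved at rate at most $4K$. A ring applies the involution $\sigma\mapsto\sigma^{pp'}$ of $\Omega$, which swaps the two occupants if this is admissible.

A *board* $H=(A,S)$ consists of a set of items and an equally large set of sites. These are its *vertices*, and its *edges* are the pairs $(x,a)$ with $a\in J_x$. Matchings are always perfect. We write $Z(H)$ for their number, $\pi_H$ for the uniform law on them, and $H-V$ for the board with the vertices $V$ deleted. We call $H$ *$\theta$-thick* if $|S|\ge\theta w$ and
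$$\#\{x\in A:\ J_x\cap S\subset I\}\le(|I|-\theta w)_+\quad\text{for every interval } I\ne S \text{ of } S.$$
By (2.1), the full board is $1$-thick. In a $\theta$-thick board every vertex has degree at least $\theta w$. Deleting $k<\theta w$ items and $k$ sites leaves a $(\theta-k/w)$-thick board.

### 4.1. Proof of Theorem 2.1

For $f>0$, set
$$\operatorname{Ent}f:=\mathbf E f\log f-\mathbf Ef\log\mathbf Ef,\qquad \mathcal I(f):=\frac1{2w}\sum_{\{p,p'\}}\mathbf E\,\Psi(f,f^{pp'}),$$
where $\Psi(s,t):=(s-t)\log(s/t)$ and $f^{pp'}(\sigma):=f(\sigma^{pp'})$. We will show that
$$\operatorname{Ent}P_1f\le C\,\mathcal I(P_1f)+\tfrac12\operatorname{Ent}f. \tag{4.1}$$
The function $D(t):=\operatorname{Ent}P_tf$ has derivative $-\mathcal I(P_tf)$. Applying (4.1) to $P_tf$ and integrating over $t\in[0,1]$ gives $D(2)\le C(D(0)-D(2))+D(0)/2$. The theorem follows by iteration.

We will use the following elementary inequalities, valid for $F>0$ with mean $\bar F$:
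$$\big(\sqrt F-\sqrt{\bar F}\big)^2\le F\log\frac F{\bar F}-F+\bar F\le C\Big(1+\log_+\frac F{\bar F}\Big)\big(\sqrt F-\sqrt{\bar F}\big)^2, \tag{4.2}$$
together with $\mathbf E(\sqrt F-\sqrt{\bar F})^2\le2\operatorname{Var}\sqrt F$. The functions $(\sqrt s-\sqrt t)^2$ and $\Psi(s,t)$ are jointly convex, and the first is at most the second.

In Steps 1–7 we assume $w\ge w_0$, where $w_0$ is a large constant depending on $K$. Put
$$u:=\lfloor w/10\rfloor,\quad s_0:=\lfloor w^{1/10}\rfloor,\quad R:=\lfloor w^{1/5}\rfloor,\quad\varepsilon:=\exp(-w^{1/50}).$$

**Step 1: the filtration.** Divide the sites into consecutive blocks $B_1,\dots,B_q$ with sizes in $[u,2u)$. Let $\mathcal G_i$ be generated by the occupants of the blocks with index at most $i$, and put $f_i:=\mathbf E[f|\mathcal G_i]$ for $i\in\mathbb Z$. An item occupying a site of $B_i$ is *free* if its interval contains $B_i$ and the adjacent blocks. In the identity permutation every item is free.

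Let $\mathcal B_j$ be the event that some block $B_i$ with $j<i\le j+R$ holds fewer than $\delta w$ free items. Apply Lemma A.3 with both sets equal to $B_i$. It gives a constant $\delta\in(0,1/20]$ such that
$$P_1(\sigma,\mathcal B_j)\le\varepsilon\qquad\text{for all }\sigma\text{ and }j. \tag{4.3}$$

We reveal $\sigma$ in stages $j=1,\dots,q-1$. Stage $j$ runs through the sites of $B_j$. If $j\le q-2$, it then runs through the items with $\max B_{j+1}\le\max J_x<\max B_{j+2}$. At each such vertex $v$ we reveal the edge $e_v$ of $\sigma$, unless it is already known. A final step, counted as part of stage $q-1$, reveals everything else. Each stage has at most $Cw$ steps, and its $\sigma$-fields lie between $\mathcal G_{j-1}$ and $\mathcal G_{j+2}$.

Given the past at a step of stage $j$, the remainder is uniform on a board $H=(A,S)$. Call $B_{j+1},\dots,B_q$ the *core blocks*. Every remaining interval has at least $10u$ sites and reaches $\max B_{j+1}$. Hence:

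**(P)** For every edge $(x,a)$ of $H$, the interval $J_x$ contains a core block equal or adjacent to the block of $a$.

Call $H$ *regular* if some completion of the past lies outside $\mathcal B_j$. We claim that a regular board is $\delta$-thick. For each core block there is a completion with at least $\delta w$ free items in that block. This holds by definition up to index $j+R$. Beyond that index it follows from Lemma A.1(ii), by pasting with the identity. Free items in core blocks are unrevealed, so they belong to $A$.

Now let $I\neq S$ be an interval of $S$ containing some $J_x\cap S$. By (P), it contains $B_i\cap S$ for some core block. Choose the last such block if $S$ has a site to the right of $I$, and the first one otherwise. An adjacent block then has a site in $S\setminus I$. So in a suitable completion, $\delta w$ sites of $I$ hold items with $J_y\cap S\not\subset I$. This proves the claim.

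Apply Lemma A.3 to $H$ in stationarity. It gives a constant $\delta'\in(0,\delta/2]$ such that the event $\mathcal B'\subset\mathcal B_j$, defined as $\mathcal B_j$ with $2\delta'$ in place of $\delta$, satisfies
$$\pi_H(\mathcal B')\le\varepsilon. \tag{4.4}$$

Fix a regular $H$ and the next vertex $v$. Put $g:=\sqrt{f_{j+R}}$ and $F:=\mathbf E_H[f|e_v]=\mathbf E_H[g^2|e_v]$. Steps 2–5 prove that, for every constant $\xi\ge0$,
$$\operatorname{Ent}_HF\le C\sum_{\{p,p'\}\subset S}\mathbf E_H\big[\lambda_{pp'}\Psi(f,f^{pp'})\big]+C(\log w)\,\mathbf E_H\big[(g-\xi)^2(\mathbf 1_{\mathcal B_j}+\varepsilon)\big]. \tag{4.5}$$
Here
$$\lambda_{pp'}:=\frac1{w^2(1+d)^2}+\frac{\chi_v}{w},$$
where $\max(p,p')\in B_{j+d}$, and $\chi_v$ is the indicator that $v$ is one of the two sites or one of their occupants.

**Step 2: a coupling.** We build two matchings $X,Y$ of $H$. Each new edge of either matching is drawn from its conditional law given the edges of that matching drawn so far.

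First draw the edges at $v$ independently. If $v$ is a site, holding $x$ in $X$ and $y\ne x$ in $Y$, also draw $X(y)$ and $Y(x)$. The same items have now been placed in both matchings. If the same sites have been used, now or after any later move, we complete $X$ and $Y$ by a common uniform matching and stop. Otherwise there is one site $a$ used only by $X$ and one site $b$ used only by $Y$. We regard $a$ and $b$ as *walkers*, with three possible moves.

- Move $a$: draw the occupant $y$ of $a$ in $Y$, then draw $X(y)$, which replaces $a$.
- Move $b$: draw the occupant $x$ of $b$ in $X$, then draw $Y(x)$, which replaces $b$.
- Move both: draw $x$ and $y$ jointly, as described below. If $x\ne y$, draw $X(y)$ and $Y(x)$ independently.

If $|a-b|\le2Kw$, we choose among the three moves uniformly and call the move *close*. Otherwise the left walker moves. A walker travels at most $2Kw$ per move, so $\max(a,b)$ increases only in close moves. After $s_0$ moves without stopping, we declare *failure* and complete $X,Y$ independently.

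It remains to specify the joint move. Let $\mu_1,\mu_2$ be the conditional laws of $x,y$. By Lemma A.2, they give each neighbour a probability between $c_1/w$ and $C_1/w$. If $a,b$ are in different blocks, draw $x,y$ independently. If they are in the same block, let $L$ be the set of unplaced items whose intervals contain this block, and use the law
$$\mu_1(x)\mu_2(y)+(c_1/w)^2\,\mathbf 1\{x,y\in L\}\,\big(|L|\,\mathbf 1\{x=y\}-1\big).$$
It has the correct marginals. Call a joint move from a common block with $x,y\in L$ a *chance*. Relative to independent draws, a chance with $x\ne y$ has likelihood ratio at most $1-\eta$, where $\eta:=(c_1/C_1)^2/2$. A chance with $x=y$ has ratio at most $Cw$, and ends the construction.

Given the two edges at $v$, each matching has its correct conditional law. The triangle inequality in $L^2$ therefore gives
$$2\operatorname{Var}_H\sqrt F\le\mathbf E\,(g(X)-g(Y))^2. \tag{4.6}$$

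If there is no failure and $X\ne Y$, the matchings differ along one cycle $\gamma$ through $v$. The probability of obtaining a given such pair in $s$ moves is at most
$$Cw\,\frac{Z(H-\gamma)}{Z(H)^2}\,\mathbf E^*\big[(1-\eta)^N;\ s\text{ moves}\big]. \tag{4.7}$$
Here the walkers run along $\gamma$, $N$ counts the chances, and $\mathbf E^*$ averages over the choices of moves.

Suppose that $s$ moves are made and that boundedly many are declared exceptional. Put $k:=\lceil s^{1/4}\rceil$. If $s$ exceeds a constant, there is a run of consecutive non-exceptional moves, called a *witness*, of one of two kinds:

**(a)** it contains at least $k$ close moves;

**(b)** it consists of at least $cs^{3/4}$ moves of one walker, all made from sites to the left of some block $B_{j+d}$ with $1\le d\le Ck$.

Indeed, if no run is of kind (a), there are at most $Ck$ close moves in all. Both walkers then stay within $Ck$ blocks of $B_j$. Some run of length at least $cs/k$ has no close move, and we take for $B_{j+d}$ the block of the resting walker.

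Lemma A.4 bounds the weight of either kind by $Ce^{-cs^{1/4}}$. Given $X=\sigma\notin\mathcal B'$, apply it with $\tau=Y$, and sum over the starting time, length and starting sites of the witness, and over $d$. The conditional probability of failure is then at most $w^Ce^{-cs_0^{1/4}}\le\varepsilon$. The same bound holds given $Y\notin\mathcal B'$.

Call $(X,Y)$ *routed* if there is no failure and at least one of $X,Y$ lies outside $\mathcal B'$. We have shown that
$$\mathbf E\big[(g(X)-g(Y))^2;\ \text{not routed}\big]\le4\,\mathbf E_H\big[(g-\xi)^2(\mathbf 1_{\mathcal B'}+\varepsilon)\big]. \tag{4.8}$$

**Step 3: routes.** Let $X\ne Y$ be routed. Write the cycle as $X(x_i)=a_i$ and $Y(x_i)=a_{i+1}$, with indices modulo $m\le2s+2$. In each core block up to index $j+R$, choose a *helper* independently and uniformly among the free items of $X$ that are not on $\gamma$. There are at least $\delta'w$ candidates in each block.

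For $0<\beta-\alpha<m$, place $x_\alpha,\dots,x_{\beta-1}$ as in $Y$ and all other items as in $X$. Then $a_\alpha$ is empty and $a_\beta$ holds two items. By (P), we can move $x_\beta$ to the site of a nearby helper. Move that helper to the site of the helper in the next block towards $a_\alpha$, and continue until a helper can move to $a_\alpha$. This gives a matching $M_{\alpha\beta}$. Set $M_{\alpha\alpha}:=X$ and $M_{\alpha,\alpha+m}:=Y$.

We use the mountain climbing theorem (Whittaker, 1966; Goodman, Pach and Yap, 1989). If $\varphi_1,\varphi_2:[0,1]\to[0,1]$ are continuous, piecewise linear and fix $0$ and $1$, then $\varphi_1\circ h_1=\varphi_2\circ h_2$ for some continuous $h_1,h_2:[0,1]\to[0,1]$ that fix $0$ and $1$.

Apply it to the two arcs of $\gamma$ from its leftmost to its rightmost site. Round the indices and remove repetitions. This gives a sequence of at most $(m+1)^2$ pairs $(\alpha,\beta)$, leading from $\beta=\alpha$ to $\beta=\alpha+m$. Each index changes by at most one at a time, and $|a_\alpha-a_\beta|\le2Kw$ throughout.

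Consecutive matchings $M_{\alpha\beta}$ thus agree outside a bounded set $U$ of items. It consists of the $x_i$ with $i$ within one of $\alpha$ or $\beta$, and of the helpers within a fixed number of blocks of $a_\alpha$. By Lemma A.1(i), these matchings are joined by at most $|U|$ swaps inside $U$. We obtain a route from $X$ to $Y$ of length at most $C(s+1)^2$, confined to the first $C(s+1)$ blocks from $B_j$.

By the Cauchy–Schwarz inequality,
$$\mathbf E\big[(g(X)-g(Y))^2;\ \text{routed}\big]\le\sum_{\sigma}\sum_{\{p,p'\}}\Lambda(\sigma,p,p')\,\big(g(\sigma)-g(\sigma^{pp'})\big)^2,$$
where $\Lambda$ is the expectation of the route length times the number of times that the route swaps $p,p'$ at $\sigma$.

**Step 4: congestion.** We claim that
$$\Lambda(\sigma,p,p')\le C\,\pi_H(\sigma)\,\lambda_{pp'}. \tag{4.9}$$
Fix $\sigma,p,p'$, and consider a cycle $\gamma$ and a set $U$ for which this swap is used. Then $\sigma$ has at least $\delta'w$ free items in each core block up to index $j+R$.

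Let $\Gamma$ consist of the vertices of $\gamma$, the helpers in $U$, and the sites of these helpers in $X$. It is a union of edges of $\sigma$. Each helper is chosen with probability at most $1/(\delta'w)$. By the lower bound in Lemma A.2,
$$Z(H-\gamma)\cdot\mathbf P(\text{these helpers are chosen}\mid X,Y)\le C\,Z(H-\Gamma). \tag{4.10}$$

Deleting $U\cup\sigma(U)$ from $\gamma$ leaves at most two paths. The matching $\sigma$ agrees with $X$ on one and with $Y$ on the other. So each path begins and ends with an edge of $\sigma$, and alternates between edges of $\sigma$ and other edges, which we call *links*. A *string* is a subpath that begins and ends with edges of $\sigma$. The edge of $\sigma$ at an item of $U$ also counts as a string.

Declare exceptional the last move, and every move that involves $U$, $\sigma(U)$ or an endpoint of the edge of $\sigma$ at $v$. Choose a witness; for bounded $s$ none is needed. By discarding boundedly many links, divide $\Gamma$ into $r\le C$ strings so that:

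- the edge of $\sigma$ at $v$ is a string by itself;
- the sites visited by each walker of the witness are the sites of one string.

The retained links cover all vertices of each string except one item and one site. These $2r$ uncovered vertices can be arranged in $r$ item–site pairs, each at distance at most $Cw$. Indeed, some are paired by the discarded links, and all the others lie within $Cw$ of $a_\alpha$. Let $\tau$ have law $\pi_H$. The upper bound in Lemma A.2 gives
$$\frac{Z(H-\Gamma)}{Z(H)}\le\Big(\frac Cw\Big)^r\,\mathbf P(\tau\text{ contains the retained links}). \tag{4.11}$$

Define the *shape* to consist of the following data:

- the number, lengths and directions of the strings;
- the way in which they fit together to form $\gamma$ and the helpers' edges;
- which strings lie at $p$, $p'$ and $v$;
- the position of the swap in the route;
- the kind, starting time, length and strings of the witness, and the value of $d$ in kind (b).

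For given $s$ there are at most $(s+2)^C$ shapes. The shape and the strings, together with $\sigma$, determine $X$, $Y$ and $U$.

Fix the shape and the first site of each string. If $\tau$ contains the links, the successive sites of a string are obtained by iterating $\tau\sigma^{-1}$ or its inverse. So each $\tau$ is compatible with at most one system of strings. In (4.7), keep only the chances inside the witness, and only the requirement that the walkers traverse its strings as a witness of the given kind. By Lemma A.4, the sum over all systems of the probability in (4.11), multiplied by this weight, is at most $Ce^{-cs^{1/4}}$.

The strings at $p$, $p'$ and $v$ are prescribed, and there are $3-\chi_v$ of them. Every other string has at most $C(s+1)w$ possible first sites. Finally, a pair reaching $B_{j+d}$ can be used only if $s+1\ge cd$. Combining (4.7), (4.10) and (4.11), we obtain
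$$\frac{\Lambda(\sigma,p,p')}{\pi_H(\sigma)}\le Cw\cdot w^{-3+\chi_v}\sum_{s+1\ge cd}(s+2)^Ce^{-cs^{1/4}}.$$
This proves (4.9).

Every swap in a route involves only blocks with index at most $j+R$, so it commutes with conditioning on $\mathcal G_{j+R}$. By (4.6), (4.8), (4.9) and convexity, $\operatorname{Var}_H\sqrt F$ is bounded by the right-hand side of (4.5).

**Step 5: from variance to entropy.** Let $\bar F:=\mathbf E_Hf$. Call an edge $e$ at $v$ *heavy* if $F(e)>C_2\bar F$, where $C_2\ge8$ is a large constant. By (4.2),
$$\operatorname{Ent}_HF\le C\operatorname{Var}_H\sqrt F+\sum_{e\text{ heavy}}\pi_H(e)F(e)\log\frac{F(e)}{\bar F}.$$
By Lemma A.2, $c/w\le\pi_H(e)\le C/w$.

Suppose first that $\mathbf E_H[g^2\mathbf 1_{\mathcal B'}|e]\le F(e)/2$. By (P), in each $\sigma\notin\mathcal B'$ containing $e$, the item of $e$ can be swapped with at least $\delta'w$ nearby free items. Sum over these $\sigma$ and the resulting matchings $\sigma'$. Since $\sigma'$ and $e$ determine $\sigma$,
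$$\sum\pi_H(\sigma)g^2(\sigma)\ge cF(e)\qquad\text{and}\qquad\sum\pi_H(\sigma')g^2(\sigma')\le\bar F.$$
As $\Psi$ is convex and homogeneous, for large $C_2$ we get
$$\sum\pi_H(\sigma)\Psi\big(g^2(\sigma),g^2(\sigma')\big)\ge cF(e)\log\big(F(e)/\bar F\big).$$
These heavy edges are therefore covered by the term $\chi_v/w$ in (4.5).

For any other heavy edge, the inequality $g^2\le2(g-\sqrt{\bar F})^2+2\bar F$ gives
$$\pi_H(e)F(e)\le8\,\mathbf E_H\big[(g-\sqrt{\bar F})^2\mathbf 1_{\mathcal B'};\ e_v=e\big].$$
Moreover, $\log(F(e)/\bar F)\le C\log w$ and $(\sqrt{\bar F}-\xi)^2\le\mathbf E_H(g-\xi)^2$. In view of (4.4), these edges are covered by the last term in (4.5). This proves (4.5).

**Step 6: summation.** At the final step, every remaining interval contains all remaining sites. For the uniform law on $S_m$, Gao and Quastel (2003) and Goel (2004) proved that
$$\operatorname{Ent}f\le\frac Cm\sum_{\{p,p'\}}\mathbf E\,\Psi(f,f^{pp'}),$$
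with an absolute constant $C$. If the final board is regular, this applies with $m\ge\delta w$.

If the board at any step is not regular, then $\mathcal B_j$ holds for every completion. By Lemma A.1(iii), each possible outcome of the step has conditional probability at least $e^{-Cw^2}$. So by (4.2), the entropy of the step is at most $Cw^2\,\mathbf E_H[(g-\xi)^2\mathbf 1_{\mathcal B_j}]$.

For each pair of sites, the weights $\lambda_{pp'}$ sum over all steps to at most $C/w$, because $\sum_v\chi_v\le4$. The chain rule for entropy now yields
$$\operatorname{Ent}f\le C\,\mathcal I(f)+w^4\sum_j\mathcal R_j(f), \tag{4.12}$$
where
$$\mathcal R_j(f):=\inf_\xi\mathbf E\big[(\sqrt{f_{j+R}}-\xi)^2(\mathbf 1_{\mathcal B_j}+\varepsilon)\big]$$
and the infimum is over $\mathcal G_{j-1}$-measurable $\xi\ge0$.

**Step 7: the remainder after one unit of time.** Let $\Phi$ be the random bijection of $\Omega$ generated by the clocks on $[0,1]$. Then $P_1f$ is the average of $f\circ\Phi^{-1}$. The functional $\mathcal R_j$ is convex, because its integrand is jointly convex in $(f,\xi^2)$. So $\mathcal R_j(P_1f)$ is at most the average of $\mathcal R_j(f\circ\Phi^{-1})$.

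Consider paths of sites whose successive clocks ring at increasing times. Let $\rho$ be the least $r\ge0$ for which no such path leads

- from a block with index above $j+R+r$ to one with index at most $j+R$, or
- from a block with index at most $j-1-r$ to one with index above $j-1$.

The expected number of such paths with $l$ steps from a given site is at most $(4K)^l/l!$. Crossing $r$ blocks takes at least $cr$ steps. Hence $\mathbf P(\rho=r)\le Cwe^{-r}$.

The restriction of $\Phi\sigma$ to the blocks up to $j+R$ is determined by that of $\sigma$ up to $j+R+\rho$. The restriction of $\sigma$ up to $j-1-\rho$ is determined by that of $\Phi\sigma$ up to $j-1$. We may therefore take $\xi^2=f_{j-1-\rho}\circ\Phi^{-1}$. Jensen's inequality gives, for fixed clocks,
$$\mathcal R_j(f\circ\Phi^{-1})\le\mathbf E\Big[\big(\sqrt{f_{j+R+\rho}}-\sqrt{f_{j-1-\rho}}\big)^2\big(\mathbf 1_{\mathcal B_j}\circ\Phi+\varepsilon\big)\Big].$$

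Now average over the clocks for each fixed $\sigma$, using (4.3). By (4.2), for $i\le i'$,
$$\mathbf E(\sqrt{f_{i'}}-\sqrt{f_i})^2\le\operatorname{Ent}f_{i'}-\operatorname{Ent}f_i.$$
Summing over $j$, we obtain
$$\sum_j\mathcal R_j(P_1f)\le\sum_{r\ge0}2\min(\varepsilon,Cwe^{-r})(R+1+2r)\operatorname{Ent}f\le CR\sqrt{\varepsilon w}\,\operatorname{Ent}f.$$
For $w\ge w_0$, the last coefficient is below $1/(2w^4)$. Applying (4.12) to $P_1f$ proves (4.1).

**Step 8: bounded $w$.** Let $w<w_0$, and let $T_p$ be the set of items on the sites up to $p$. Under $\pi$, the sets $T_p$ form a Markov chain. By Lemma A.1(ii) and (iii), its transition probabilities over $2Kw$ steps, between any two possible states, are at least $c$. Doeblin's argument then has the following consequence. Given the occupants of the sites before $p$, further conditioning on $e_p$ changes each probability of $T_{p+L}$ by a factor within $1\pm\beta$, where $\beta\le Ce^{-cL}$.

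Condition on the sites before $p$. Let $g^2$ be the conditional expectation of $f$ given the sites up to $p+L$. Put $F:=\mathbf E[g^2|e_p]$ and $G:=\mathbf E[g|T_{p+L}]$. By Lemma A.1(i), the Poincaré inequality on a connected graph of bounded size, and convexity,
$$\mathbf E(g-G)^2\le C_L\sum_{\{a,b\}\subset[p,p+L]}\mathbf E\,\Psi(f,f^{ab}).$$
Also,
$$\big|\mathbf E[G^2|e_p]-\mathbf EG^2\big|\le\beta\,\mathbf E\big|G^2-(\mathbf EG)^2\big|\le2\beta\sqrt{\mathbf EG^2\operatorname{Var}G}.$$
By (4.2) and Lemma A.1(iii), it follows that
$$\operatorname{Ent}F\le C\operatorname{Var}\sqrt F\le C\,\mathbf E(g-G)^2+C\beta^2\operatorname{Ent}g^2.$$
Averaging and summing over $p$ gives $\operatorname{Ent}f\le C'_L\,\mathcal I(f)+C(L+1)\beta^2\operatorname{Ent}f$. For a large constant $L$, this yields $\operatorname{Ent}f\le C\,\mathcal I(f)$, and hence (4.1). $\square$

### 4.2. Proof of Theorem 2.2

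Since $D(\delta_\sigma\|\pi)\le n\log n$, Theorem 2.1 and Pinsker's inequality give the upper bound on $t_{\rm mix}$. Linearizing Theorem 2.1 at $\pi$ shows that the spectral gap of $P_t$ is at least $c$. The Dirichlet form of $\varphi_{xa}:=\mathbf 1\{\sigma(x)=a\}$ is at most $8K\operatorname{Var}\varphi_{xa}$, so the gap is at most $8K$.

The remaining lower bound combines positivity with the finite speed of disagreements, in the manner of Hayes and Sinclair (2007). For every site $a$ we have $\sum_x\operatorname{Var}\varphi_{xa}\ge c$. This follows from Lemma A.2 when $w\ge w_0$. When $w<w_0$, the site has at least two possible occupants, and each has probability at least $c$ by Lemma A.1.

Let $W(\sigma,\sigma')$ count the sites with the same occupant in $\sigma$ and $\sigma'$. Let $(\sigma_t)$ be stationary, and let $\sigma'$ be independent with law $\pi$. Jensen's inequality in the spectral decomposition gives
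$$\mathbf EW(\sigma_0,\sigma_t)-\mathbf EW(\sigma_0,\sigma')=\sum_{x,a}\operatorname{Cov}\big(\varphi_{xa}(\sigma_0),\varphi_{xa}(\sigma_t)\big)\ge cn\,e^{-8Kt}.$$

The spectral gap gives $\operatorname{Var}W(\sigma_0,\sigma')\le Cn$. One swap in $\sigma_0$, or one extra ring, creates disagreements whose number is dominated by a Yule process of rate $4K$ started from two individuals. Its second moment is at most $Ce^{8Kt}$. The variance of a Poisson functional is at most the integral of its mean squared add-one increment (Last and Penrose, 2018, Theorem 18.7). Together with the spectral gap, this gives $\operatorname{Var}W(\sigma_0,\sigma_t)\le Cne^{Ct}$.

Take $t=c\log n$ with $c$ small. By Chebyshev's inequality, the distance between the law of $(\sigma_0,\sigma_t)$ and $\pi\otimes\pi$ tends to one, uniformly in $w$. This distance is the $\pi$-average of $\|P_t(\sigma,\cdot)-\pi\|_{TV}$, which proves the bound for large $n$. For bounded $n$ it follows from $|\Omega|\ge2$. $\square$

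### 4.3. Proof of Corollary 3.1

By compactness, $[0,1]$ can be divided into equal cells of length at most $\lambda_0/2$, so that each cell together with its neighbours lies in $[\mathbf U,\mathbf V]$ with positive probability. Every observed window contains a whole cell.

Put $w:=\lfloor\kappa n\rfloor$ for a small $\kappa>0$. With probability tending to one, each cell holds at least $2w$ observations whose windows cover it and its neighbours. The argument of Step 1, with cells in place of blocks, shows that every interval $I\ne[n]$ contains at most $(|I|-2w)_+$ of the $J_i$.

Shorten each $J_i$ by $w$ sites at each end other than $1$ or $n$. The shortened intervals are nonempty. Those contained in an interval $I\ne[n]$ come from intervals contained in one proper interval with at most $|I|+2w$ sites. So there are at most $|I|$ of them. By Hall's theorem, the shortened intervals have distinct representatives. Relabelling each item by its representative gives (2.1) with $K=\lceil2/\kappa\rceil$, and Theorem 2.2 applies. $\square$

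**Concluding notes**

The constants obtained here are large and depend on $K$. In particular, we do not obtain a bound of order $n^2\log n$ for all monotone restrictions, whose intervals may have very different lengths and no margin. Without a margin and without monotonicity, the examples of Matthews and Blumberg exclude any polynomial bound.

Theorem 2.2 shows that $t_{\rm mix}/t_{\rm rel}$ is of order $\log n$. This suggests cutoff under (2.1), which we have not proved.

## Appendix

**Lemma A.1.** *Put $\ell:=2Kw$.*

*(i) Two elements of $\Omega$ that differ at $l+1$ items are joined by at most $l$ admissible swaps among these items.*

*(ii) For $\sigma,\sigma'\in\Omega$ and $0\le p\le n-\ell$, some element of $\Omega$ agrees with $\sigma$ on the sites up to $p$, and with $\sigma'$ on the sites beyond $p+\ell$.*

*(iii) Given the occupants of the sites up to $p$, each possible assignment of the next $k$ sites has probability at least $1/(\ell!\,(\ell+1)^k)$.*

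*Proof.* Part (i) is known (Diaconis, Graham and Holmes, 2001; Dyer, Jerrum and Müller, 2017), and we recall the argument. Let $x,y$ be the two occupants of the leftmost site of disagreement, with $\max J_x\le\max J_y$. In the permutation that has $y$ there, swapping $x$ and $y$ is admissible. Each such swap removes at least one disagreement, and the last one removes two.

For (ii), let $t:=p+Kw$. Exactly $t-p$ items $x\le t$ have $\sigma(x)>p$, and their intervals all meet $(p,t]$. Let $I$ be a proper subinterval of $(p,t]$, and suppose that $J_x\cap(p,t]\subset I$. If $t\notin I$, then $\sigma(x)\in I$. If $p+1\notin I$, then $x\in I$. In either case there are at most $|I|$ such items. By Hall's theorem, the items up to $t$ can fill the sites up to $t$ in agreement with $\sigma$ up to $p$. Treat the items beyond $t$ symmetrically, using $\sigma'$.

For (iii), there are at most $(\ell+1)^k$ assignments. By (ii), their numbers of completions differ by a factor of at most $\ell!$. $\square$

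In the next two lemmas, $0<\theta\le1$, the constants may also depend on $\theta$ and $D$, and $w$ is sufficiently large. Given a matching, write $a\to b$ if $b$ lies in the interval of the occupant of $a$. Give a walk with $l$ steps the weight $w^{1-l}$.

**Lemma A.2.** *Let $H=(A,S)$ be $\theta$-thick.*

*(i) There is a constant $M$ such that, for every matching and all sites $a\ne b$ with $|a-b|\le Dw$, the self-avoiding walks from $a$ to $b$ with at most $M$ steps have total weight at least $c$.*

*(ii) For $x\in A$ and $a\in S$ with $|x-a|\le Dw$,*
$$c/w\le Z(H-\{x,a\})/Z(H)\le C/w.$$

*Proof.* (i) Let $\kappa:=\theta/4$ and $I_1:=\{b':a\to b'\}$. Obtain $I_{k+1}$ from $I_k$ by adding the sites that lie in the intervals of at least $\kappa w$ occupants of $I_k$. Each $I_k$ is an interval of $S$. The walks with at most $k$ steps from $a$ to any one of its sites have weight at least $\kappa^{k-1}$.

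Fewer than $\kappa w$ occupants of $I_k$ have intervals that leave $I_{k+1}$ on a given side. So if $I_{k+1}\ne S$, thickness gives $|I_1|\ge\theta w$ and $|I_{k+1}|\ge|I_k|+\theta w/2$. After boundedly many rounds, either $I_k=S$ or $|I_k|>2Kw+1$.

In the latter case, all but at most $\kappa w$ occupants of $S\cap[\min I_k,n]$ are confined to $S\cap[\min I_{k+1},n]$. By thickness, the left end advances by at least $\theta w/2$ in each round until it reaches $\min S$. The same holds on the right. So $b\in I_M$ for a constant $M$. Walks with a repeated site have total weight $O(1/w)$, and may be discarded.

(ii) Put $H':=H-\{x,a\}$. At most $Z(H')$ matchings of $H$ have $\sigma(x)=a$. For any other matching, take a walk from $a$ to $\sigma(x)$ as in (i), remove $x$, and advance the other occupants one step along the walk. This gives a matching of $H'$. From it, the original matching and a walk with $l$ steps can be recovered in at most $(3Kw)^l$ ways, by choosing the moved items in turn. Each matching of $H'$ thus receives weight at most $Cw$, and the lower bound follows.

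Conversely, take a matching of $H'$. Choose a site in $J_x$, another site whose occupant may move to $a$, and a walk from the first to the second. These choices have total weight at least $cw^2$. Insert $x$ at the first site, advance the occupants, and move the last one to $a$. As before, each matching of $H$ receives weight at most $Cw$. This gives the upper bound. $\square$

**Lemma A.3.** *Let $H$ be $\theta$-thick. Let $A_0$ be a set of its items and $S_0$ a set of its sites, both of size at least $\theta w$, with $S_0\subset J_x$ for all $x\in A_0$. Run the chain on $H$ from any matching. With probability at least $1-e^{-cw}$, at least $cw$ items of $A_0$ occupy sites of $S_0$ at time $1$.*

*Proof.* Join two sites if their clock rings during $[0,1]$. Let $N$ count the sites of $S_0$ that lie in components with at most $M+1$ sites and hold an item of $A_0$ at time $1$.

Let $\sigma$ be the initial matching. Fix $a\in S_0$, an item $x\in A_0$ with $\sigma(x)\ne a$, and a self-avoiding walk from $a$ to $\sigma(x)$ with $l\le M$ steps. Advancing the occupants along the walk and moving $x$ to $a$ takes at most $l$ swaps, by Lemma A.1(i). With probability at least $cw^{-l}$, these swaps, in the right order, are the only rings involving the sites of the walk. For fixed $a$, these events are disjoint. Lemma A.2(i) therefore gives $\mathbf EN\ge cw$.

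The variable $N$ depends on $O(w^2)$ clocks, each of which rings with probability at most $1/w$. Changing one clock changes $N$ by at most $2(M+1)$. The martingale that reveals the clocks thus has bounded increments and total conditional variance $O(w)$. Freedman's (1975) inequality bounds the probability of a deviation $z$ by $\exp(-cz^2/(w+z))$, and we take $z=\mathbf EN/2$. $\square$

For the last lemma, let $H$ be a regular board at stage $j$. Fix a matching $\sigma$ of $H$ with at least $\delta'w$ free items in each core block up to index $j+R$. Let $\tau$ have law $\pi_H$, and put $T:=\tau\sigma^{-1}$.

Each walker starts at a fixed site within $R/2$ blocks of $B_j$, and always follows $T$ or always follows $T^{-1}$. Two walkers are scheduled as in Step 2. A chance is a joint move from a common block in which the intervals of both items crossed contain that block.

**Lemma A.4.** *Let $l\le s_0$.*

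*(a) Let $N$ count the chances among the first $l$ moves of two walkers. Let $E$ be the event that these moves repeat no site and include at least $k$ close moves. Then $\mathbf E[(1-\eta)^N;E]\le Ce^{-ck}$.*

*(b) Let $1\le d\le q-j$. The probability that one walker makes $l$ moves from distinct sites to the left of $B_{j+d}$ is at most $2\exp(-cl/d^2)$.*

*Proof.* Until a site is repeated, each step of a walker reveals a new edge of $\tau$. The unrevealed board stays $\delta/2$-thick. By Lemma A.2, every available edge has conditional probability at least $c/w$.

Call a site free if its occupant in $\sigma$ is free. With conditional probability at least $c$, a walker steps to an unvisited free site in a core block equal or adjacent to its own. That block can be prescribed if the walker follows $T^{-1}$ or stands on a free site. Otherwise (P) supplies one such block.

(a) Start from a close move and proceed as follows. Send the left walker, block by block, to a free site in or next to the block of the other walker. Send the other walker to a free site, and bring the first one to a free site in the same block. Then make a joint move that is a chance. This takes at most a constant number $M'$ of moves, and has conditional probability at least $c$. On $E$ there are at least $\lfloor k/M'\rfloor$ successive disjoint trials of this form. Each contributes a factor at most $1-c\eta$.

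(b) We may assume that $d^2\le l$. It suffices to show that, given any earlier moves, the probability of surviving $C_3d^2$ further moves is at most $1/2$, for a large constant $C_3$.

Call an edge $(x,a)$ of $\tau$ *loose* if it was not revealed by the earlier moves and $a$ lies in a core block contained in $J_x$. By the remarks above, any two consecutive moves use a loose edge with conditional probability at least $c$. So with probability at least $7/8$, the next $C_3d^2$ moves either repeat a site or use at least $cC_3d^2$ loose edges.

Condition on the edges that are not loose, and on the set of loose items in each block. Within the blocks, these items are arranged uniformly and independently. From each loose item, follow edges of $\sigma$ and $\tau$ alternately until the site of a loose edge is reached. These *segments* are determined by the conditioning. They form a directed multigraph on the core blocks, in which block $i$ has equal in-degree and out-degree $n_i\le2u$. Between loose edges, the walker follows a uniformly chosen unused segment, either always forwards or always backwards.

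With probability at least $7/8$, at least $cw$ segments join $B_i$ to $B_{i+1}$ for every $j<i<j+d$. To see this, examine the free items $x$ of $\sigma$ in $B_{i+1}$ in turn. Reveal the edges of $\tau$ at $x$ and at $\sigma(x)$, skipping $x$ if either is already known. For a small constant times $w$ trials, the board remains $\delta/2$-thick. In each trial, with conditional probability at least $c$, both edges are loose and $\tau(x)\in B_i$. A binomial tail bound and a union bound over $i$ prove the assertion.

On this event, consider the walk that draws segments with replacement. Let $h(i)$ be its expected time to reach a block with index at least $j+d$. This time is finite, because a connected balanced digraph is strongly connected. The equations for $h$ and the equality of the degrees give
$$2ud\max h\ \ge\ \sum_in_ih(i)=\frac12\sum_{\text{segments }i\to i'}\big(h(i)-h(i')\big)^2\ \ge\ \frac{cw}{d}(\max h)^2.$$
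Hence $\max h\le Cd^2$. By Markov's inequality, the target is reached within $8Cd^2$ draws with probability at least $7/8$. The probability that a segment is drawn twice in this time is $O(d^4/w)$, which is at most $1/8$. For large $C_3$, these four estimates bound the survival probability by $1/2$. $\square$
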